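\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\hT}{\widehat T}
\newcommand{\hV}{\widehat V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\allowdisplaybreaks

\begin{document}

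\title{\textsc{Normal solutions and the convergence of Q-learning
for multichain average reward problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Q-learning and its relative value variants are the basic model-free
algorithms for Markov decision processes. Their convergence theory for the
long-run average reward has been confined to problems whose optimal average
reward is the same at all states. In the remaining \emph{multichain} case,
the iterates are unbounded and so is the noise that drives them.

We settle this case by passing to a ``normal problem'', obtained by shifting
the Bellman operator along its infimal displacement vector. For every finite
Markov decision process, and every finite turn-based stochastic game, the
asynchronous iterates converge almost surely to a normal solution once their
drift is subtracted, and all greedy strategies are eventually optimal.
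For step sizes $n^{-q}$ with $0<q\leq 1$, these conclusions hold for all
problems exactly when $q>2/3$; for $2/3<q<1$ we also find the sharp exponent
of convergence. The same algorithm learns the value of every finite zero-sum
stochastic game.
\end{abstract}

\section{Motivation and Introduction}

\subsection{A motivation from Markov chains}

Consider a finite Markov chain with transition matrix $P$ that pays the
reward $r(s)$ at state $s$. The total reward ought to satisfy
\begin{equation}\label{e:total}
x=r+Px.
\end{equation}
Since rewards keep accumulating, this equation is usually unsolvable.
The classical remedy (see \cite{Puterman}) is to put
$v:=\lim_N\frac1N\sum_{k<N}P^kr$ and to study the \emph{Poisson equation}
\begin{equation}\label{e:poisson}
x=r-v+Px.
\end{equation}
Three things are achieved by this change:
\begin{itemize}
\item Nothing is lost: when \eqref{e:total} is solvable, $v=0$.
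\item Equation \eqref{e:poisson} is solvable for all $P$ and $r$.
\item The perturbation has a meaning: $v$ lists the long-run average rewards.
\end{itemize}
If there are several recurrent classes, then $v$ need not be a constant
vector.

Bauschke, Hare and Moursi \cite{BHM} developed a remedy of this kind for
the sum of two maximally monotone operators. They shift the Douglas--Rachford
operator by its \emph{infimal displacement vector}, and they show, through a
calculus of inner and outer shifts, that the result belongs to a perturbed
problem of the original type, the \emph{normal problem}. We shall use their
idea to analyze a stochastic algorithm that is nonexpansive only in the mean
and only for the maximum norm.

\subsection{The average reward problem and Q-learning}

Our data are those of a finite zero-sum stochastic game between two players,
Max and Min. There is a finite set $S$ of states. Each state $s$ has a finite
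nonempty set $I(s)=A_1(s)\times A_2(s)$ of \emph{moves}, and $I$ is the
disjoint union of these sets. A move $i$ produces a bounded random reward
with mean $r(i)$, which Min pays to Max, and a random next state with law
$p(\cdot\,|\,i)$. We work in
\begin{equation}
\boxed{X=\RR^I,\text{ with the maximum norm }\|\cdot\|.}
\end{equation}
Products and inequalities of vectors are coordinatewise, $\one$ is the vector
of ones, and $\one_B$ is the indicator vector of $B\subseteq I$.
For $h\in\RR^S$ put $(Ph)(i):=\sum_{s}p(s|i)h(s)$. For $x\in X$ let
$(Vx)(s)$ be the value of the matrix game $(x(i))_{i\in I(s)}$.
The \emph{Bellman operator} is
\begin{equation}
\boxed{T\colon X\to X\colon x\mapsto r+PVx.}
\end{equation}
The game is \emph{turn-based} if every state is owned by one player, who
alone has a choice there. Then $(Vx)(s)$ is the maximum or the minimum of $x$
over $I(s)$, according to the owner. A \emph{Markov decision process} (MDP)
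is a turn-based game in which Max owns all states. No assumption is made on
the transition structure.

The learner knows neither $r$ nor $p$, and sees only samples.

\begin{definition}[Q-learning]
Let $f\colon X\to\RR$ be Lipschitz, and suppose that, for some $\kappa\geq0$,
we have $f(x+\lambda\one)=f(x)+\kappa\lambda$ for all $x\in X$ and
$\lambda\in\RR$. Let $(\FF_n)_{n\geq0}$ be a filtration, and let the step
size vector $\alpha_n\in[0,1]^I$ be $\FF_n$-measurable. Let
$(R_n(i),S_n(i))$ be $\FF_{n+1}$-measurable and, given $\FF_n$, distributed
as the reward and next state of the move $i$. Starting from $Q_0\in X$, set
\begin{equation}\label{e:Q}
Q_{n+1}(i):=Q_n(i)+\alpha_n(i)\Big(R_n(i)+(VQ_n)\big(S_n(i)\big)-Q_n(i)-f(Q_n)\Big).
\end{equation}
\end{definition}

Only moves with $\alpha_n(i)>0$ have to be sampled at time $n$.
For $f=0$, this is the algorithm of Watkins \cite{WD}, or of Littman
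\cite{Littman} in the case of games, with discount factor one.
The case $\kappa=1$ contains RVI Q-learning \cite{ABB}, and an affine $f$
gives Differential Q-learning \cite{WNS}.

All moves must be updated at the same effective speed; otherwise the
algorithm solves the wrong problem (Example~\ref{ex:clock}). We therefore fix
a deterministic sequence $(a_n)_{n\geq 0}$ of positive numbers whose partial
sums $t_n:=\sum_{m<n}a_m$ tend to $+\infty$, and we impose the following
\emph{clock condition}: there is $\theta>0$ such that, almost surely, for
some $\chi\in X$,
\begin{equation}\label{e:clock}
\boxed{\;a_n+\Big\|\sum_{m<n}\alpha_m-t_n\one-\chi\Big\|
=O\big(t_n^{-2-2\theta}\big).\;}
\end{equation}
The vector $\chi$, and all constants hidden in $O(\cdot)$, may depend on the
sample path. Condition \eqref{e:clock} covers the customary step size
$1/(\text{number of visits})$ under stationary sampling. With a suitable step
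size rule it also covers adaptive exploration, such as $\varepsilon$-greedy
play with restarts (Section~\ref{s:ex}).

\subsection{Aim of this paper}

For average reward MDPs, the convergence of \eqref{e:Q} was proved by
Abounadi, Bertsekas and Borkar \cite{ABB} under a unichain hypothesis. It was
extended by Wan, Naik and Sutton \cite{WNS}, and by Wan, Yu and Sutton
\cite{WYS}, who reached all weakly communicating MDPs. In each of these
settings the optimal average reward is a constant. Hence $T$ minus a constant
has a fixed point, and the first step is to prove that $(Q_n)$ is bounded.
The theory of stochastic nonexpansive iterations of Bravo and Cominetti
\cite{BC} also presupposes a fixed point.

If the optimal average reward depends on the state, then $(Q_n)$ is unbounded
for every choice of $f$, and the variance of the samples in \eqref{e:Q} can
grow like $t_n^2$. Deterministic value iteration is well understood in this
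multichain case \cite{SF,LR}. Learning is also possible by other means: Zurek
and Chen \cite{ZC} estimate the model and solve a discounted problem, and Yu
and Heidt \cite{YH} have recently designed algorithms based on a hierarchical
decomposition of the MDP. To our knowledge, the behaviour of Q-learning itself
has remained open.

\emph{We show that Q-learning, unchanged, solves every multichain problem.}
More precisely:
\begin{itemize}
\item In every turn-based game, the iterates minus their drift converge
almost surely to a normal solution, with an explicit rate
(Theorem~\ref{t:main}).
\item After a finite random time, all greedy strategies are optimal from all
states (Theorem~\ref{t:main}).
\item In every game, the drift reveals the value (Theorem~\ref{t:games}).
\item For $a_n=(n+1)^{-q}$, the requirement $q>2/3$ contained in
\eqref{e:clock} cannot be relaxed, and the exponent in the rate cannot be
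improved (Example~\ref{ex:sharp}).
\end{itemize}
Shifts enter twice. The shift along the infimal displacement vector $v$
produces the normal problem. A second shift, along the coordinatewise square
of $v$, absorbs the growing part of the noise. It is this second shift that
leads to the sharp threshold.

\subsection{Organization of the paper}

Section~\ref{s:aux} collects the facts we cite (Section~\ref{s:facts}),
estimates for sums over time windows (Section~\ref{s:win}), a comparison
lemma (Section~\ref{s:barrier}), and a growth bound (Section~\ref{s:growth}).
Section~\ref{s:main} contains the main results. We construct the normal
problem in Section~\ref{s:normal}, and prove the two theorems in
Sections~\ref{s:conv} and~\ref{s:games}. Section~\ref{s:ex} treats step size
rules and sharpness, and Section~\ref{s:fut} lists what remains open.

\section{Auxiliary results}\label{s:aux}

\subsection{Topical operators and the infimal displacement vector}\label{s:facts}

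\begin{definition}
An operator $F\colon X\to X$ is \emph{topical} if $x\leq y$ implies
$Fx\leq Fy$, and if $F(x+\lambda\one)=Fx+\lambda\one$ for all $x\in X$ and
$\lambda\in\RR$.
\end{definition}

Topical operators are nonexpansive. The map $V$ has the same two properties
and is positively homogeneous; in particular, $T$ and $PV$ are topical.

\begin{fact}[Bewley--Kohlberg]\label{f:BK}
{\rm (See \cite{BK}.)}
The limit $v:=\lim_N T^N0/N$ exists. For $t>0$, the equation $Tw-w=w/t$ has a
unique solution $w(t)$. There are an integer $M\geq1$ and vectors $w_j$ such
that, for all large $t$, we have the convergent expansion
$w(t)=tv+\sum_{j\geq1}t^{1-j/M}w_j$. In particular,
\begin{equation}\label{e:w}
w(t)/t\to v\quad\text{and}\quad w'(t)\to v\quad\text{as }t\to+\infty.
\end{equation}
\end{fact}

In \cite{BK} this is stated for $VT^N0$ and $Vw(t)$, the values of the
$N$-stage game and of the game with interest rate $1/t$. One obtains the form
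above by applying $h\mapsto r+Ph$. We set
\begin{equation}
\boxed{v:=\lim_{N\to\infty}T^N0/N\quad\text{and}\quad g:=Vv.}
\end{equation}
Thus $g$ is the limit of the $N$-stage values per stage, and it is the value
of the average reward game \cite{MN}. Dividing $T^{N+1}0=r+PVT^N0$ by $N$
gives
\begin{equation}\label{e:vPg}
v=Pg.
\end{equation}
By \eqref{e:w}, $v$ lies in the closure of $\ran(T-\Id)$. Because
$\|T^Nx-x\|\leq N\|Tx-x\|$ and $T^Nx/N\to v$, it has least norm in that set.
So $v$ plays the role of the infimal displacement vector of \cite{BHM}, with
the opposite sign convention.

\begin{fact}[Kohlberg]\label{f:K}
{\rm (See \cite{Kohlberg}.)}
If $F\colon X\to X$ is nonexpansive and piecewise affine, then there are
$y,v'\in X$ such that $F(y+tv')=y+(t+1)v'$ for all $t\geq0$.
\end{fact}

\begin{fact}[Cominetti--Soto--Vaisman]\label{f:CSV}
{\rm (See \cite{CSV}.)}
Let $F$ be a nonexpansive self-map of a convex set of diameter $d$ in a
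normed space. Let $z_0$ be in this set, and let
$z_{n+1}=z_n+\lambda_n(Fz_n-z_n)$ with $0<\lambda_n<1$. Then, for $n\geq1$,
\[
\|Fz_n-z_n\|\leq d\Big(\pi\sum_{m<n}\lambda_m(1-\lambda_m)\Big)^{-1/2}.
\]
\end{fact}

\begin{fact}[Robinson]\label{f:R}
{\rm (See \cite{Robinson}.)}
Let $F\colon X\to X$ be continuous and piecewise affine, with
$\Fix F\neq\varnothing$. Then there are $\varepsilon>0$ and $\Lambda>0$ such
that $\dist(z,\Fix F)\leq\Lambda\|Fz-z\|$ whenever
$\|Fz-z\|\leq\varepsilon$. Consequently, on every bounded set the inequality
holds without this restriction, for a larger $\Lambda$.
\end{fact}

\subsection{Time windows}\label{s:win}

\begin{definition}[windows]
For integers $k\geq0$, put $n_k:=\min\{n\mid t_n\geq k\}$ and
\[
W_k:=\{n\mid n_k\leq n<n_{k+1}\}=\{n\mid k\leq t_n<k+1\}.
\]
For a sequence $x=(x_n)$ in $X$, put
\[
[x]_k:=\max_{m\in W_k}\Big\|\sum_{n=n_k}^{m}x_n\Big\|,
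\]
with the value $0$ if $W_k$ is empty.
\end{definition}

Taking differences in \eqref{e:clock}, we see that almost surely
\begin{equation}\label{e:C1}
[\alpha-a\one]_k+\max_{n\in W_k}\|\alpha_n\|=O\big(k^{-2-2\theta}\big).
\end{equation}
Since $a_n\to0$, we have $\sum_{n\in W_k}a_n\to1$. Hence almost surely there
is $K_0\geq1$ such that, for all $k\geq K_0$ and $i\in I$,
\begin{equation}\label{e:C2}
\max_{n\in W_k}a_n\leq\tfrac12,\qquad
\tfrac12\leq\sum_{n\in W_k}a_n\leq2,\qquad
\tfrac12\leq\sum_{n\in W_k}\alpha_n(i)\leq2.
\end{equation}
In particular, $\sum_{n\in W_k}\|\alpha_n\|\leq2|I|$ for $k\geq K_0$.
Summation by parts shows that, for sequences $(z_n)$ and $(x_n)$ in $X$,
\begin{equation}\label{e:abel}
[zx]_k\leq[x]_k\Big(\max_{n\in W_k}\|z_n\|+\sum_{n\in W_k}\|z_{n+1}-z_n\|\Big),
\end{equation}
and that, for a nondecreasing sequence $(\lambda_n)$ of nonnegative numbers,
\begin{equation}\label{e:abel2}
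[\lambda x]_k\leq2[x]_k\max_{n\in W_k}\lambda_n.
\end{equation}

We call a sequence $(\zeta_n)$ of random vectors in $X$ a \emph{bounded
noise} if $\zeta_n$ is $\FF_{n+1}$-measurable, $\EE[\zeta_n|\FF_n]=0$, and
$\|\zeta_n\|\leq L$ for a deterministic constant $L>0$.

\begin{lemma}\label{l:noise}
Let $(\zeta_n)$ be a bounded noise, and let $0<\eta<\theta$. Then almost
surely $[\alpha\zeta]_k=O(k^{-1-\eta})$.
\end{lemma}
\begin{proof}
Fix $i\in I$ and $\eta<\eta'<\theta$. For $k\geq1$ and $n\in W_k$, let
$\alpha'_n:=\alpha_n(i)$ if $\sum_{m=n_k}^n\alpha_m(i)^2\leq k^{-2-2\eta'}$,
and let $\alpha_n':=0$ otherwise. Then $\alpha_n'$ is $\FF_n$-measurable and
$\sum_{n\in W_k}(\alpha_n')^2\leq k^{-2-2\eta'}$. By \eqref{e:C1} and
\eqref{e:C2}, almost surely $\alpha'_n=\alpha_n(i)$ for all large $n$.
By Hoeffding's lemma, for each $\lambda\in\RR$,
\[
m\mapsto\exp\Big(\lambda\sum_{n=n_k}^m\alpha_n'\zeta_n(i)
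-\tfrac12\lambda^2L^2\sum_{n=n_k}^m(\alpha_n')^2\Big)
\]
is a supermartingale on $W_k$ with mean at most one. The maximal inequality,
with the best choice of $\lambda$ of each sign, gives
\[
\PP\Big(\max_{m\in W_k}\Big|\sum_{n=n_k}^m\alpha_n'\zeta_n(i)\Big|\geq k^{-1-\eta}\Big)
\leq2\exp\Big(-\frac{k^{2(\eta'-\eta)}}{2L^2}\Big).
\]
Now apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Perturbed topical iterations}\label{s:barrier}

The next lemma is deterministic. It allows two kinds of errors. Those of the
first kind add up over time. Those of the second kind are confined to a set
$B$ of coordinates on which a strict barrier is available, and only their
supremum matters. Averaging the errors and then comparing by monotonicity is
a device that we take from Tsitsiklis \cite{Tsitsiklis}; see also \cite{BC}.

\begin{lemma}[barrier lemma]\label{l:barrier}
Assume \eqref{e:C2}, and let $K_0\leq K\leq J$. For $n_K\leq n<n_{J+1}$, let
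$F_n$ be topical and suppose that
\[
x_{n+1}=x_n+\alpha_n(F_nx_n-x_n)+e_n+e_n'.
\]
Let $B\subseteq I$, $\varepsilon\geq0$ and $u\geq0$ be such that, for these
$n$, the following hold:
\begin{enumerate}
\item $e_n'$ vanishes outside $B$, and $8[e']_k\leq\varepsilon$ for
$K\leq k\leq J$.
\item $F_nu\geq u+\varepsilon\one_B$ and $F_n(-u)\leq-u-\varepsilon\one_B$.
\end{enumerate}
Then, with $C_0:=8+16|I|$, we have for $n_K\leq n\leq n_{J+1}$
\begin{equation}\label{e:barrier}
\|x_n\|\leq\|x_{n_K}\|+\|u\|+\varepsilon+C_0\sum_{k=K}^J[e]_k.
\end{equation}
\end{lemma}
\begin{proof}
Define $U_{n_K}:=0$ and $U_{n+1}:=(\one-\alpha_n)U_n+e_n$. Define $(U_n')$ in
the same way from $(e_n')$. For $n_k\leq n\leq n_{k+1}$,
\[
U_n=U_{n_k}\prod_{n_k\leq l<n}(\one-\alpha_l)
+\sum_{n_k\leq m<n}e_m\prod_{m<l<n}(\one-\alpha_l).
\]
In each coordinate, the weights in the sum lie in $[0,1]$ and are
nondecreasing in $m$. So the sum has norm at most $2[e]_k$. Using
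\eqref{e:C2} and $\exp(-1/2)<2/3$, we get
\[
\mu_k:=\max_{n_k\leq n\leq n_{k+1}}\|U_n\|\leq\|U_{n_k}\|+2[e]_k
\quad\text{and}\quad
\|U_{n_{k+1}}\|\leq\tfrac23\|U_{n_k}\|+2[e]_k.
\]
Hence $\sum_k\mu_k\leq8\sum_k[e]_k$ and $\max_k\mu_k\leq8\max_k[e]_k$, where
$k$ runs from $K$ to $J$. The second bound, applied to $U'$, together with
(i) gives $|U_n'|\leq\varepsilon\one_B$.

The vectors $z_n:=x_n-U_n-U_n'$ satisfy
$z_{n+1}=(\one-\alpha_n)z_n+\alpha_nF_nx_n$. Put
$\lambda_{n_K}:=\|x_{n_K}\|+\|u\|+\varepsilon$ and
$\lambda_{n+1}:=\lambda_n+\|\alpha_n\|\|U_n\|$. We claim that
\begin{equation}\label{e:claim}
z_n\leq\lambda_n\one-u-\varepsilon\one_B.
\end{equation}
This is clear for $n=n_K$. If it holds for some $n$, then
\begin{equation}\label{e:xn}
x_n\leq(\lambda_n+\|U_n\|)\one-u.
\end{equation}
By topicality and (ii),
$F_nx_n\leq(\lambda_n+\|U_n\|)\one-u-\varepsilon\one_B$. Averaging this with
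\eqref{e:claim} proves the claim for $n+1$.

Thus \eqref{e:xn} holds throughout. Since
$\lambda_n+\|U_n\|\leq\lambda_{n_K}+(2|I|+1)\sum_k\mu_k$, every coordinate of
$x_n$ is at most the right side of \eqref{e:barrier}. The same argument
applies to $(-x_n)$ and the topical operators $x\mapsto-F_n(-x)$.
\end{proof}

\subsection{The growth of the iterates}\label{s:growth}

The term $f(Q_n)$ can be removed by a scalar shift that the learner is able
to compute. Put
\begin{equation}
\boxed{c_n:=\sum_{m<n}a_mf(Q_m)\quad\text{and}\quad\tQ_n:=Q_n+c_n\one.}
\end{equation}
Of course $\tQ_n=Q_n$ if $f=0$. In these terms, \eqref{e:Q} reads
\begin{equation}\label{e:tQ}
\tQ_{n+1}=\tQ_n+\alpha_n(T\tQ_n-\tQ_n)+\alpha_n\xi_n+d_n,
\end{equation}
where $d_n:=f(Q_n)(a_n\one-\alpha_n)$ and
\[
\xi_n(i):=R_n(i)-r(i)+(V\tQ_n)\big(S_n(i)\big)-(PV\tQ_n)(i).
\]

\begin{proposition}\label{p:growth}
Let $0<\eta<\theta$. Then almost surely
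\[
\|\tQ_n\|=O(t_n),\qquad[d]_k=O(k^{-1-2\theta}),\qquad[\alpha\xi]_k=O(k^{-\eta}).
\]
\end{proposition}
\begin{proof}
Put $L_n:=1+\max_{m\leq n}\|\tQ_m\|$ and $\ell_k:=L_{n_{k+1}}$. Since
$f(Q_n)=f(\tQ_n)-\kappa c_n$, we have
\[
\kappa c_{n+1}=(1-\kappa a_n)\kappa c_n+\kappa a_nf(\tQ_n).
\]
For large $n$ this is a convex combination. Hence $\kappa c_n=O(L_n)$ and
$f(Q_n)=O(L_n)$. The bracket in \eqref{e:Q} equals
$R_n(i)+(V\tQ_n)(S_n(i))-\tQ_n(i)-f(Q_n)$, so that
$\|Q_{n+1}-Q_n\|=O(\|\alpha_n\|L_n)$. As $f$ is Lipschitz,
$\sum_{n\in W_k}|f(Q_{n+1})-f(Q_n)|=O(\ell_k)$. Moreover, $(\xi_n/L_n)$ is a
bounded noise. From \eqref{e:C1}, \eqref{e:abel}, \eqref{e:abel2} and
Lemma~\ref{l:noise} we obtain
\begin{equation}\label{e:dxi}
[d]_k=O\big(k^{-2-2\theta}\ell_k\big)\quad\text{and}\quad
[\alpha\xi]_k=O\big(k^{-1-\eta}\ell_k\big).
\end{equation}
Apply Lemma~\ref{l:barrier} to \eqref{e:tQ}, with $F_n=PV$,
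$e_n=\alpha_nr+\alpha_n\xi_n+d_n$, and with $e'$, $u$, $\varepsilon$ all
zero. As $[\alpha r]_k\leq2\|r\|$, there is $C$ such that, for all
$J\geq K\geq K_0$,
\[
\ell_J\leq L_{n_K}+2C_0\|r\|J+C\ell_J\sum_{k\geq K}k^{-1-\eta}.
\]
Fix $K$ so large that the last term is at most $\ell_J/2$. Then
$\ell_J=O(J)$. This is the first assertion, and the other two follow from
\eqref{e:dxi}.
\end{proof}

\section{The normal problem and Q-learning}\label{s:main}

\subsection{The normal problem}\label{s:normal}

In this subsection and the next one,
\begin{equation}
\boxed{\text{the game is turn-based.}}
\end{equation}
Then $T$ is piecewise affine. Following \cite{BHM}, we combine an inner and
an outer shift:
\begin{equation}
T_ty:=T(y+tv)-(t+1)v\qquad(t\geq0).
\end{equation}
Each $T_t$ is topical. We shall see that, on any bounded set, $T_t$ is
eventually the Bellman operator of one fixed smaller game.

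\begin{definition}[normal problem]
A move $i\in I(s)$ is \emph{conserving} if $v(i)=g(s)$. Let $(\hV y)(s)$ be
the maximum of $y$ over the conserving moves at $s$ if Max owns $s$, and the
minimum otherwise. The \emph{normal problem} is to find a fixed point of
\[
\hT\colon X\to X\colon y\mapsto r-v+P\hV y,
\]
and $Z:=\Fix\hT$ is the set of \emph{normal solutions}.
\end{definition}

Every state has a conserving move because $g=Vv$. The operator $\hT$ is
topical and piecewise affine. We fix $\Delta>0$ such that
$|v(i)-g(s)|\geq\Delta$ for every $s$ and every move $i\in I(s)$ that is not
conserving.

\begin{remark}[relation to classical notions]
If $T$ has a fixed point, then $v=0$ and $\hT=T$, so the normal problem is
the original one. For an MDP and $y\in Z$, the pair $(g,\hV y)$ solves the
multichain optimality equations \cite[Chapter~9]{Puterman}. The restriction
to conserving moves is a classical step in the analysis of deterministic
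value iteration \cite{SF}.
\end{remark}

A \emph{selector} $\sigma$ assigns to each state $s$ a move
$\sigma(s)\in I(s)$, and thereby a stationary strategy to each player. It is
\emph{greedy} for $x\in X$ if $x(\sigma(s))=(Vx)(s)$ for all $s$. We call it
\emph{optimal} if there is $C$ with the following property, for every initial
state $s$ and every $N$. If Max follows $\sigma$, then the expected sum of
the first $N$ rewards is at least $Ng(s)-C$, whatever Min does. If Min
follows $\sigma$, then it is at most $Ng(s)+C$, whatever Max does.

\begin{proposition}\label{p:normal}
The following are true.
\begin{enumerate}
\item Suppose that $2\|y\|<\Delta t$. Then $V(y+tv)=\hV y+tg$ and
$T_ty=\hT y$. Moreover, a selector that is greedy for $y+tv$ uses only
conserving moves.
\item $Z$ is nonempty and closed.
\item Let $y\in Z$. If $\sigma(s)$ is conserving and
$y(\sigma(s))=(\hV y)(s)$ for every $s$, then $\sigma$ is optimal.
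\end{enumerate}
\end{proposition}
\begin{proof}
(i): Suppose that Max owns $s$. If $j\in I(s)$ is conserving and $i\in I(s)$
is not, then
\[
y(i)+tv(i)\leq\|y\|+tg(s)-t\Delta<-\|y\|+tg(s)\leq y(j)+tv(j).
\]
The states of Min are treated symmetrically. This proves the statements about
$V$ and about selectors. By \eqref{e:vPg}, $T(y+tv)=r+P\hV y+tv$, that is,
$T_ty=\hT y$.

(ii): Take $y$ and $v'$ from Fact~\ref{f:K}, applied to $T$. Then
$T^Ny=y+Nv'$, so $v'=v$ and $T_ty=y$ for all $t\geq0$. By (i), $y\in Z$.
Closedness follows from continuity.

(iii): Fix $t$ with $2\|y\|<\Delta t$, and put
$h_j:=V(y+(t+j)v)=\hV y+(t+j)g$ for $j\geq0$. By (i),
$r+Ph_j=y+(t+j+1)v$. This vector equals $h_{j+1}(s)$ at the move $\sigma(s)$,
and it is at least $h_{j+1}(s)$ at every move of a state $s$ owned by Min.
Suppose that Max follows $\sigma$, and write $s_j$ for the state at stage
$j$. Then the sum of the first $j$ rewards plus $h_{N-j}(s_j)$ is a
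submartingale for $0\leq j\leq N$. So the expected sum of $N$ rewards is at
least $h_N(s_0)-\|h_0\|\geq Ng(s_0)-2\|h_0\|$. The bound for Min is
symmetric.
\end{proof}

We come to the second shift. By \eqref{e:vPg}, the variance of $g$ at the
state reached by the move $i$ is
\[
b(i):=\sum_{s}p(s|i)\big(g(s)-v(i)\big)^2=\big(P(g^2)-v^2\big)(i).
\]
We call $B:=\{i\in I\mid b(i)>0\}$ the set of \emph{branching moves}.

\begin{lemma}[trading an inner shift for an outer shift]\label{l:square}
For all $y\in X$ and $\lambda\in\RR$,
\begin{equation}\label{e:square}
\hT(y+\lambda v^2)=\hT y+\lambda v^2+\lambda b.
\end{equation}
\end{lemma}
\begin{proof}
On the conserving moves at $s$, the vector $v^2$ has the constant value
$g(s)^2$. Hence $\hV(y+\lambda v^2)=\hV y+\lambda g^2$. Apply $P$, and use
$P(g^2)=v^2+b$.
\end{proof}

Behind \eqref{e:square} is a familiar fact: along conserving moves, $g$ is a
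bounded martingale, so its expected quadratic variation is finite. Errors
made at branching moves can therefore be collected only a bounded number of
times on average. These are exactly the moves at which the noise grows.

\subsection{Convergence to a normal solution}\label{s:conv}

\begin{theorem}[main result]\label{t:main}
Consider Q-learning \eqref{e:Q}, under the clock condition \eqref{e:clock},
for an arbitrary finite MDP or turn-based game. Then the following hold
almost surely.
\begin{enumerate}
\item The sequence $y_n:=Q_n+c_n\one-t_nv$ converges to a normal solution
$y_\infty$, and
\[
\|y_n-y_\infty\|=O\big(t_n^{-\eta}\big)\quad\text{for every }\eta<\theta.
\]
\item For all large $n$, every selector that is greedy for $Q_n$ is optimal.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): It suffices to treat one $\eta$ with $0<\eta<\theta$, since countably
many values exhaust the claim. We proceed in four steps.

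\emph{Step 1: splitting the noise.}
Put $\beta_n(i):=g(S_n(i))-v(i)$. By \eqref{e:vPg}, $(\beta_n)$ is a bounded
noise, and almost surely it vanishes outside $B$. Because
$T\tQ_n-\tQ_n=T_{t_n}y_n-y_n+v$, the recursion \eqref{e:tQ} becomes
\begin{equation}\label{e:y}
y_{n+1}=y_n+\alpha_n(T_{t_n}y_n-y_n)+e_n+e_n',
\end{equation}
where
\[
e_n:=\alpha_n(\xi_n-t_n\beta_n)+(\alpha_n-a_n\one)v+d_n
\quad\text{and}\quad e_n':=t_n\alpha_n\beta_n.
\]
Put $M_n:=1+\max_{m\leq n}\|y_m\|$ and $h_n:=V\tQ_n-t_ng$. Since
$t_ng=V(t_nv)$, we have $\|h_n\|\leq\|y_n\|$. Furthermore,
\[
\xi_n(i)-t_n\beta_n(i)=R_n(i)-r(i)+h_n(S_n(i))-(Ph_n)(i).
\]
Hence $((\xi_n-t_n\beta_n)/M_n)$ is a bounded noise. Lemma~\ref{l:noise},
\eqref{e:abel2}, \eqref{e:C1} and Proposition~\ref{p:growth} show that almost
surely
\begin{equation}\label{e:ee}
[e]_k=O\big(k^{-1-\eta}M_{n_{k+1}}\big)\quad\text{and}\quad
[e']_k=O\big(k^{-\eta}\big).
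\end{equation}
From here on we fix a sample path on which \eqref{e:C1}, \eqref{e:C2} and
\eqref{e:ee} hold and every $e_n'$ vanishes outside $B$.

\emph{Step 2: tracking the normal problem.}
We claim that for every $\rho>0$ there are $K_1\geq K_0$ and $C$ with the
following property. Let $J\geq K\geq K_1$, and let $(z_n)_{n\geq n_K}$
satisfy
\begin{equation}\label{e:z}
z_{n+1}=z_n+a_n(\hT z_n-z_n)
\end{equation}
and $\|z_n\|\leq\rho$ for all $n$. Then
\begin{equation}\label{e:track}
\|y_n-z_n\|\leq\|y_{n_K}-z_{n_K}\|+CK^{-\eta}M_{n_{J+1}}
\qquad(n_K\leq n\leq n_{J+1}).
\end{equation}

To see this, fix $b_0>0$ with $b\geq b_0\one_B$, and put
\[
\varepsilon:=8\sup_{k\geq K}[e']_k\quad\text{and}\quad
u:=(\varepsilon/b_0)v^2.
\]
By \eqref{e:ee}, $\|u\|+\varepsilon=O(K^{-\eta})$. Choose $K_1$ so large that
$\|u\|\leq1$ and $2(\rho+1)<\Delta K$ whenever $K\geq K_1$. By
Proposition~\ref{p:normal}(i), for $n\geq n_K$ the operators $T_{t_n}$ and
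$\hT$ agree at $z_n$ and at $z_n\pm u$. By Lemma~\ref{l:square}, the topical
operators
\[
F_nx:=T_{t_n}(z_n+x)-\hT z_n
\]
satisfy $F_n(\pm u)=\pm\big(u+(\varepsilon/b_0)b\big)$. This gives
hypothesis (ii) of Lemma~\ref{l:barrier}, and hypothesis (i) holds by the
choice of $\varepsilon$.

Put $x_n:=y_n-z_n$ and $D_n:=\hT z_n-z_n$. Subtracting \eqref{e:z} from
\eqref{e:y} yields
\[
x_{n+1}=x_n+\alpha_n(F_nx_n-x_n)+\big(e_n+(\alpha_n-a_n\one)D_n\big)+e_n'.
\]
Here $\|D_n\|\leq\|\hT0\|+2\rho$ and $\|D_{n+1}-D_n\|\leq2a_n\|D_n\|$. By
\eqref{e:abel}, \eqref{e:C1} and \eqref{e:C2}, we have
$[(\alpha-a\one)D]_k=O(k^{-2-2\theta})$, with a constant that does not depend
on $K$ or on the choice of $(z_n)$. Since
$\sum_{k\geq K}k^{-1-\eta}=O(K^{-\eta})$, Lemma~\ref{l:barrier} and
\eqref{e:ee} now give \eqref{e:track}.

\emph{Step 3: boundedness.}
Fix $y^*\in Z$. The constant sequence $z_n=y^*$ satisfies \eqref{e:z}. So
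\eqref{e:track} gives, for large $K$ and all $J\geq K$,
\[
M_{n_{J+1}}\leq M_{n_K}+2\|y^*\|+CK^{-\eta}M_{n_{J+1}}.
\]
Taking $K$ with $CK^{-\eta}\leq1/2$, we conclude that
$M:=\sup_nM_n<+\infty$.

\emph{Step 4: convergence.}
Put $\delta_K:=\dist(y_{n_K},Z)$, and let $p_K\in Z$ attain this distance.
Then $\delta_K\leq M+\|y^*\|$ and $\|p_K\|\leq2M+\|y^*\|$. The closed ball
with centre $p_K$ and radius $\delta_K$ is invariant under $\hT$, and it lies
in the ball with centre $0$ and radius $\rho:=3M+2\|y^*\|$. Let $K_1$ and $C$
be given by Step~2 for this $\rho$. Let $\Lambda$ be given by Fact~\ref{f:R}
for $\hT$ on the latter ball, and fix an integer $H\geq64\Lambda^2$.

Let $K\geq K_1$, and start \eqref{e:z} at $z_{n_K}=y_{n_K}$. By
\eqref{e:C2}, the sum of $a_n(1-a_n)$ over $n_K\leq n<n_{K+H}$ is at least
$H/4$. Facts~\ref{f:CSV} and~\ref{f:R} therefore give
\[
\dist(z_{n_{K+H}},Z)\leq\frac{2\Lambda\delta_K}{\sqrt{\pi H/4}}\leq\frac{\delta_K}{2}.
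\]
Combined with \eqref{e:track}, this shows that
$\delta_{K+H}\leq\delta_K/2+CMK^{-\eta}$. For large $K$ we have
$(K+H)^\eta\leq\frac32K^\eta$, and hence
\[
(K+H)^\eta\delta_{K+H}\leq\tfrac34K^\eta\delta_K+\tfrac32CM.
\]
It follows that $\delta_K=O(K^{-\eta})$. Finally, \eqref{e:track} with the
constant sequence $z_n=p_K$ yields
\[
\sup_{n\geq n_K}\|y_n-p_K\|\leq\delta_K+CMK^{-\eta}=O(K^{-\eta}).
\]
Thus $(y_n)$ is a Cauchy sequence, its limit $y_\infty=\lim_Kp_K$ lies in
$Z$, and $\|y_n-y_\infty\|=O(K^{-\eta})$ for $n\in W_K$.

(ii): The vectors $Q_n$ and $y_n+t_nv$ differ by a multiple of $\one$, so
they have the same greedy selectors. For large $n$ we have
$2\|y_n\|<\Delta t_n$. By Proposition~\ref{p:normal}(i), a greedy $\sigma$
then uses conserving moves, and $y_n(\sigma(s))=(\hV y_n)(s)$ for all $s$.
If $i\in I(s)$ satisfies $y_\infty(i)\neq(\hV y_\infty)(s)$, then
$y_n(i)\neq(\hV y_n)(s)$ for all large $n$. As $I$ is finite, we conclude
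that for large $n$ every greedy $\sigma$ satisfies
$y_\infty(\sigma(s))=(\hV y_\infty)(s)$ for all $s$. Now apply
Proposition~\ref{p:normal}(iii).
\end{proof}

\begin{remark}[constant average reward]
Suppose that $v=\gamma\one$ and $\kappa>0$. Then $\hT=T-\gamma\one$. The
numbers $\lambda_n:=c_n-\gamma t_n$ satisfy
$\lambda_{n+1}=(1-\kappa a_n)\lambda_n+a_n(f(y_n)-\gamma)$, so they converge
to $(f(y_\infty)-\gamma)/\kappa$. Hence $Q_n=y_n-\lambda_n\one$ converges to
a solution of $TQ-Q=\gamma\one$, and $f(Q_n)\to\gamma$. This is the
conclusion of \cite{ABB,WNS,WYS}, obtained here under our hypotheses on
rewards and step sizes.
\end{remark}

\subsection{General stochastic games}\label{s:games}

When the players move simultaneously, $T$ need not have an invariant
half-line, and optimal stationary strategies need not exist. The value is
learned nonetheless. We replace the half-line by the curve $w$ of
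Fact~\ref{f:BK}. Comparisons of this curve with deterministic evolution
equations go back to Vigeral \cite{Vigeral}.

\begin{theorem}\label{t:games}
Consider Q-learning \eqref{e:Q}, under the clock condition \eqref{e:clock},
for an arbitrary finite zero-sum stochastic game. Then almost surely
$\tQ_n/t_n\to v$ and $V\tQ_n/t_n\to g$.
\end{theorem}
\begin{proof}
For $n\geq1$, put $x_n:=\tQ_n-w(t_n)$ and $F_nx:=T(x+w(t_n))-Tw(t_n)$. Then
$F_n$ is topical and $F_n0=0$. By \eqref{e:tQ} and the equation defining $w$,
we have $x_{n+1}=x_n+\alpha_n(F_nx_n-x_n)+e_n$, where
\[
e_n:=\alpha_n\Big(\frac{w(t_n)}{t_n}-v\Big)
-\big(w(t_{n+1})-w(t_n)-a_nv\big)+(\alpha_n-a_n\one)v+\alpha_n\xi_n+d_n.
\]
By \eqref{e:w}, the norms of the first two terms are $\|\alpha_n\|\,o(1)$ and
$a_n\,o(1)$. Hence \eqref{e:C1}, \eqref{e:C2} and Proposition~\ref{p:growth}
give $[e]_k\to0$ almost surely. Lemma~\ref{l:barrier}, with $e'$, $u$,
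$\varepsilon$ all zero, shows that for $n\in W_J$ and $J\geq K_0$
\[
\|x_n\|\leq\|x_{n_{K_0}}\|+C_0\sum_{k=K_0}^J[e]_k=o(J).
\]
Thus $\tQ_n/t_n\to v$. The second limit follows because $V$ is continuous and
positively homogeneous.
\end{proof}

\subsection{Examples}\label{s:ex}

Suppose that at time $n$ the learner \emph{selects} an $\FF_n$-measurable set
of moves, and that $\alpha_n(i)=0$ for all other moves. In a multichain
problem, selecting every move infinitely often requires a simulator or
restarts. We first verify \eqref{e:clock} for two rules. The principle of
balancing the clocks of the coordinates is due to Borkar \cite{Borkar}.

\begin{example}[visit counts]
Let $\nu_n(i)$ be the number of selections of $i$ before time $n$. Let $c>0$,
and use $\alpha_n(i)=\min\{1,c/\nu_{n+1}(i)\}$ for selected moves. Suppose
that, for every $i$, almost surely $\nu_n(i)=p_in+O(n^\gamma)$ with $p_i>0$
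and $0\leq\gamma<1$. This is the case if the selected moves form an
irreducible Markov chain on $I$. Put $a_n=c/(n+1)$. Then, for suitable
constants $\chi'(i)$ and $\chi(i)$,
\[
\sum_{m<n}\alpha_m(i)=c\log\nu_n(i)+\chi'(i)+O(1/n)=t_n+\chi(i)+O(n^{\gamma-1}).
\]
Since $t_n=c\log n+O(1)$, condition \eqref{e:clock} holds for every
$\theta>0$.
\end{example}

\begin{example}[elapsed time]\label{ex:elapsed}
Let $a_n=(n+1)^{-q}$ with $2/3<q\leq1$. Let $l_n(i)$ be the last time before
$n$ at which $i$ was selected, or $-1$ if there is none. For selected moves,
use
\[
\alpha_n(i)=\min\{1,\,t_{n+1}-t_{l_n(i)+1}\}.
\]
Suppose only that almost surely $n-l_n(i)=O(n^\gamma)$ for every $i$, where
$0\leq\gamma<3q-2$. Then $t_{n+1}-t_{l_n(i)+1}=O(n^{\gamma-q})$, so the
truncation at $1$ is eventually inactive. The step sizes telescope, and for
large $n$
\[
\sum_{m<n}\alpha_m(i)=t_{l_n(i)+1}+\chi(i)=t_n+\chi(i)+O(n^{\gamma-q}).
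\]
Hence \eqref{e:clock} holds with $\theta=(3q-2-\gamma)/(2-2q)$ if $q<1$, and
with every $\theta>0$ if $q=1$.

Selecting all moves at all times gives \emph{synchronous} Q-learning, with
$\alpha_n=a_n\one$ and $\gamma=0$. More generally, suppose that there is $m$
such that, given $\FF_n$, every move is selected in the next $m$ steps with
probability bounded away from zero. This is so for $\varepsilon$-greedy play
that restarts at a uniformly random state with a fixed positive probability.
The Borel--Cantelli lemma then gives $n-l_n(i)=O(\log n)$, so every
$\gamma>0$ is admissible. The visit frequencies need not converge.

In both cases, if the game is turn-based and $q<1$, then
Theorem~\ref{t:main} gives, for every $\varepsilon>0$,
\begin{equation}\label{e:rate}
\|y_n-y_\infty\|=O\big(n^{1-3q/2+\varepsilon}\big).
\end{equation}
For large $n$ we have $V\tQ_n=\hV y_n+t_ng$. So \eqref{e:rate} provides the
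estimator
\[
\frac{V\tQ_n-V\tQ_{\lfloor n/2\rfloor}}{t_n-t_{\lfloor n/2\rfloor}}
=g+O\big(n^{-q/2+\varepsilon}\big).
\]
As $q\to1$, its exponent approaches the exponent $1/2$ for estimating the
mean of a single reward.
\end{example}

\begin{example}[unequal clocks give a wrong answer]\label{ex:clock}
Consider an MDP with one state and two moves, which pay $1$ and $2$. Let
$f=0$, $Q_0=(1,0)$ and $\alpha_n=(3,1)/(n+3)$. By induction, both coordinates
of $Q_n$ increase by $3/(n+3)$ at step $n$. So the inferior move is greedy
forever. The need to correct for unequal update rates is known already for
unichain problems; see \cite{Chen}.
\end{example}

The exponent $2/3$ appears in \cite{BC} in a sufficient condition for
iterations that have a fixed point and noise of bounded variance.
Example~\ref{ex:elapsed} shows that the unbounded multichain noise demands
nothing more. Our last example shows that it allows nothing less.

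\begin{example}[sharpness]\label{ex:sharp}
Consider the MDP with states $0$, $+$ and $-$. The states $\pm$ are absorbing
and pay $\pm1$. At state $0$, the move \emph{go} pays $0$ and leads to $+$ or
$-$ with equal probability, while the move \emph{stay} pays $-1/20$ and leads
to $0$. Then $g(0)=0$, and \emph{stay} is not optimal. Run synchronous
Q-learning with $Q_0=0$, with any $f$, and with $a_n=(n+1)^{-q}$, where
$0<q<1$. Then almost surely:
\begin{enumerate}
\item If $q\leq2/3$, then \emph{stay} is the only greedy move at state $0$
for infinitely many $n$.
\item If $q>2/3$, then $\limsup_n\|y_n-y_\infty\|/n^{1-3q/2}\geq1/10$.
\end{enumerate}
\end{example}
\begin{proof}
Here $d_n=0$, so $(\tQ_n)$ obeys \eqref{e:Q} with $f=0$. At the states $\pm$
it equals $\pm t_n$. Write $x_n$ and $z_n$ for its coordinates at \emph{go}
and \emph{stay}. With independent uniform signs $\epsilon_n$, we have
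\[
x_{n+1}=(1-a_n)x_n+a_nt_n\epsilon_n,\qquad
z_{n+1}=(1-a_n)z_n+a_n\big(\max\{x_n,z_n\}-\tfrac1{20}\big).
\]
Define $\bar x_0:=0$ and $\bar x_{n+1}:=(1-a_n)\bar x_n+a_nx_n$. By
induction,
\begin{equation}\label{e:zbar}
z_n\geq\bar x_n-\tfrac1{20}.
\end{equation}
Put $\pi_{j,n}:=\prod_{j<m<n}(1-a_m)$. Solving the two linear recursions
gives
\begin{equation}\label{e:sums}
x_n=\sum_{j<n}a_jt_j\pi_{j,n}\epsilon_j,\qquad
\bar x_n-x_n=\sum_{j<n}a_jt_j\pi_{j,n}\Big(\sum_{j<m<n}\frac{a_m}{1-a_m}-1\Big)\epsilon_j.
\end{equation}
Let $Y_n$ be either of these two sums, and let
$J_n:=\{j<n\mid t_n-t_j\leq1/4\}$. For $j\in J_n$ we have $\pi_{j,n}\geq3/4$
and $\sum_{j<m<n}a_m/(1-a_m)\leq1/3$. So the coefficient of $\epsilon_j$ in
$Y_n$ has absolute value at least $a_jt_j/2$. Moreover, $|J_n|\leq n^q/4$,
$\sum_{j\in J_n}a_j\to1/4$, and $t_j\geq j^{1-q}$. Therefore, for large $n$,
\[
\EE Y_n^2\geq\tfrac14\sum_{j\in J_n}a_j^2t_j^2
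\geq\big(\tfrac1{16}-o(1)\big)n^{2-3q}\geq\tfrac1{25}n^{2-3q}.
\]
The variable $Y_n$ is symmetric, and $\EE Y_n^4\leq3(\EE Y_n^2)^2$. The
Paley--Zygmund inequality thus gives
$\PP(Y_n\geq n^{1-3q/2}/10)\geq3/32$ for large $n$. Consequently,
\begin{equation}\label{e:limsup}
\limsup_{n\to\infty}Y_n/n^{1-3q/2}\geq\tfrac1{10}
\end{equation}
with positive probability. For fixed $j$, the coefficient of $\epsilon_j$ in
\eqref{e:sums} is $O(t_n\exp(-t_n))$, which decays faster than every power of
$n$. So \eqref{e:limsup} is a tail event, and it has probability one by
Kolmogorov's zero-one law.

(i): Take $Y_n=\bar x_n-x_n$. By \eqref{e:zbar} and \eqref{e:limsup},
$\limsup_n(z_n-x_n)\geq1/20$.

(ii): Take $Y_n=x_n$. The vector $y_n$ vanishes at the states $\pm$, and it
equals $x_n$ at \emph{go}. Since $y_\infty=\hT y_\infty$, the limit vanishes
at \emph{go}. Hence $\|y_n-y_\infty\|\geq x_n$.
\end{proof}

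\subsection{Future research}\label{s:fut}

Three questions are not answered by our results.
\begin{itemize}
\item The rate in Theorem~\ref{t:main} is asymptotic, and its constant
depends on the game and on the sample path. Explicit finite-sample bounds
would allow a comparison with model-based methods such as \cite{ZC}.
\item Normal solutions are not unique, and we make no claim that the
strategies found are bias optimal. One may ask whether a second normal
problem, built on the first, can be learned at the same time.
\item For games with simultaneous moves, Theorem~\ref{t:games} yields only
the value. We do not know whether nearly optimal history-dependent
strategies, as in \cite{MN}, can be extracted from the iterates.
\end{itemize}

\end{document}
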